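# A pigeonhole proof that the group of an ω₁-tree is Fréchet exactly when the tree is Aronszajn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzeljević, Milošević and Todorčević attached a topological group to an ω₁-tree and proved that it is Fréchet if and only if the tree is Aronszajn. Their proof uses elementary submodels and a uniform ultrafilter. We give a one-page proof that uses only the pigeonhole principle. The same idea gives a short proof of their general theorem on matrices of sets. With one further step, it extends the tree theorem to κ⁺-trees for every regular κ.

## 1. Introduction

Let $(T,\prec)$ be a tree. Write $T_\delta$ for its $\delta$-th level, and $T_{<\delta}$ and $T_{\le\delta}$ for the corresponding unions of levels. An *$\omega_1$-tree* has height $\omega_1$ and countable levels. It is *Aronszajn* if it has no uncountable chain. For $X\subseteq T$ put
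$$X^\downarrow=\{s\in T: s\prec x\text{ for some }x\in X\}.$$

For an $\omega_1$-tree $T$, let $G(T)$ be the group of finite subsets of $T$ under symmetric difference. The subgroups
$$U(X)=\{a\in G(T): a\cap X^\downarrow=\emptyset\},\qquad X\subseteq T\text{ finite},$$
satisfy $U(X)\cap U(Y)=U(X\cup Y)$. They therefore form a neighbourhood base at the identity $\emptyset$ for a group topology.

This is the group $G(\mathcal F_T)$ of [KMT]. That paper assumes that every node has extensions on all higher levels. It uses only the sets $U(Y)$ in which $Y$ is a finite initial segment of a fixed enumeration of $T_\delta$, with $\delta$ in a fixed cofinal subset of $\omega_1$. Every finite $X$ then satisfies $X^\downarrow\subseteq Y^\downarrow$ for some such $Y$, so the two topologies agree.

A topological group is *$\lambda$-Fréchet* if, whenever the identity is in the closure of a set $A$, some $\lambda$-sequence in $A$ converges to the identity. *Fréchet* means $\omega$-Fréchet.

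**Theorem A** ([KMT, Theorem 6.5]). *Let $T$ be an $\omega_1$-tree. Then $G(T)$ is Fréchet if and only if $T$ is Aronszajn.*

### Previous work

The same paper proves that the group of a strong matrix of sets is $\lambda$-Fréchet if and only if the matrix is unbounded. This is Theorem B in Section 3. As explained in [KMT], the construction generalizes earlier ones of Todorčević and of Milošević and Todorčević, based on walks on ordinals.

The substantial half of Theorem A is that an Aronszajn tree gives a Fréchet group. The proof in [KMT] is the simplest I know of. Given $A$ with $\emptyset\in\overline A$, it has three stages.

1. It takes a countable elementary submodel $M$ of $H(\theta)$ and uses reflection to extract from $A$ an uncountable disjoint family belonging to $M$.
2. It applies to this family a lemma on Aronszajn trees [KMT, Lemma 6.1], which is traced to Jensen and proved with a uniform ultrafilter.
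3. It reflects the conclusion into $M$ to get $\emptyset\in\overline{A\cap M}$, and finishes by first countability of the countable subgroups.

Andrews and Szeptycki [AS] have since studied proximality of these groups. They state that the matrix of an Aronszajn tree is unbounded, which offers another route to Theorem A, through Theorem B. The proof of Theorem B in [KMT] also uses elementary submodels. (I have seen [AS] only in excerpt. Numbering and comparisons for [KMT] refer to its arXiv version.)

### What is new

- Section 2 proves Theorem A from the definitions and quotes no result. It uses no elementary submodels, ultrafilters, stationary sets or matrices.
- Section 3 proves Theorem B by the same method, for all the cardinals allowed in [KMT].
- Section 4 extends Theorem A to $\kappa^+$-trees. The group is defined in [KMT] for every regular $\kappa$, but the characterization is proved there only for $\kappa=\omega$. To my knowledge the extension is new.

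The simplification comes from not constructing a level below which $A$ accumulates at $\emptyset$. We suppose that every level $\delta$ has an obstruction $X_\delta$, and choose $a_\delta\in A$ avoiding it. The pigeonhole principle then shows that some $a_\alpha$ also avoids a much later obstruction $X_\beta$, which is impossible.

Some ingredients are old, and I reprove them. The easy implications and the use of first countability are from [KMT]. Lemma 1 is a folklore splitting property of Aronszajn trees. Lemma 2 is a relative of the lemma of Baumgartner, Malitz and Reinhardt [BMR] on disjoint finite subsets of a tree, and its first step is the usual Δ-system thinning.

## 2. Proof of Theorem A

**Lemma 1.** *Let $T$ be Aronszajn, let $P,Q$ be uncountable sets, and let $f:P\to T$ and $g:Q\to T$ be injective. Then there are uncountable $P'\subseteq P$ and $Q'\subseteq Q$ such that $f(\alpha)\not\prec g(\beta)$ for all $\alpha\in P'$ and $\beta\in Q'$.*

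*Proof.* For each $\gamma<\omega_1$ the set $T_{\le\gamma}$ is countable. So there are $u_\gamma,v_\gamma\in T_\gamma$ for which
$$P_\gamma=\{\alpha\in P:u_\gamma\preceq f(\alpha)\}\quad\text{and}\quad Q_\gamma=\{\beta\in Q:v_\gamma\preceq g(\beta)\}$$
are uncountable. There are $\gamma<\eta$ with $u_\gamma\not\prec v_\eta$. Otherwise any two of the $u_\gamma$ would lie below a common $v_\eta$, and the $u_\gamma$ would form an uncountable chain.

Take $P'=P_\gamma$ and $Q'=Q_\eta$. If $f(\alpha)\prec g(\beta)$ with $\alpha\in P'$ and $\beta\in Q'$, then $u_\gamma,v_\eta\preceq g(\beta)$. This gives $u_\gamma\prec v_\eta$, a contradiction. ∎

**Lemma 2.** *Let $T$ be Aronszajn and $S$ uncountable. For $\delta\in S$, let $a_\delta,X_\delta\subseteq T$ be finite sets with $a_\delta\cap X_\delta^\downarrow=\emptyset$. Then there are uncountable $P,Q\subseteq S$ such that $a_\alpha\cap X_\beta^\downarrow=\emptyset$ for all $\alpha\in P$ and $\beta\in Q$.*

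*Proof.* Shrink $S$ so that $|a_\delta|=k$ and $|X_\delta|=n$ are constant, and write
$$a_\delta=\{f_i(\delta):i<k\},\qquad X_\delta=\{g_j(\delta):j<n\}.$$
A function on an uncountable set has an uncountable fibre or an uncountable range. So, after shrinking $S$ finitely many more times, each $f_i$ and each $g_j$ is constant or injective.

Start with $P=Q=S$. For each pair $(i,j)$ in turn, we arrange that $f_i(\alpha)\not\prec g_j(\beta)$ for all $\alpha\in P$ and $\beta\in Q$. If $f_i$ or $g_j$ is constant, this already holds, because $f_i(\delta)\not\prec g_j(\delta)$ for every $\delta\in S$. If both are injective, shrink $P$ and $Q$ by Lemma 1. ∎

*Proof of Theorem A.* Let $T$ be Aronszajn. Suppose that $\emptyset\in\overline A$ but no sequence in $A$ converges to $\emptyset$. We claim that for each $\delta<\omega_1$ there is a finite $X_\delta\subseteq T_{\le\delta}$ such that
$$X_\delta^\downarrow\text{ meets every }a\in A\text{ with }a\subseteq T_{<\delta}.\tag{1}$$

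If not, enumerate $T_{\le\delta}=\{t_m:m<\omega\}$ and choose $b_m\in A$ with $b_m\subseteq T_{<\delta}\setminus\{t_0,\dots,t_m\}^\downarrow$. For any $x\in T$ we have $\{x\}^\downarrow\cap T_{<\delta}=\{t\}^\downarrow$, where $t\in T_{\le\delta}$ is either $x$ or its predecessor on level $\delta$. So $b_m$ misses $\{x\}^\downarrow$ for all large $m$. Thus $b_m\to\emptyset$, contrary to our assumption, and the claim follows.

Since $\emptyset\in\overline A$, we can choose $a_\delta\in A$ missing $X_\delta^\downarrow$ for each $\delta<\omega_1$. Take $P$ and $Q$ from Lemma 2. Pick $\alpha\in P$, and then $\beta\in Q$ so large that $a_\alpha\subseteq T_{<\beta}$. Then $a_\alpha$ misses $X_\beta^\downarrow$, contradicting (1). Hence $G(T)$ is Fréchet.

Conversely, let $B\subseteq T$ be an uncountable chain, and put $A=\{\{s\}:s\in B\}$. For finite $X$ the set $X^\downarrow$ is countable, so $\emptyset\in\overline A$. Any countably many members of $B$ lie below a single $b\in B$, and $U(\{b\})$ contains none of their singletons. So no sequence in $A$ converges to $\emptyset$. ∎

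## 3. The matrix theorem

Let $\lambda\le\kappa$ be infinite regular cardinals. A *strong $(\kappa,\lambda)$-matrix indexed by $\kappa^+$* is a family $\mathcal F=\{F_\xi(\delta):\xi<\lambda,\ \delta<\kappa^+\}$ with the following properties.

- **(M1)** For each $\delta$, the sequence $\langle F_\xi(\delta):\xi<\lambda\rangle$ is $\subseteq$-increasing and has union $\delta$.
- **(M2)** For each $F\in\mathcal F$ and $\delta<\kappa^+$, there is $\xi<\lambda$ with $F\cap\delta\subseteq F_\xi(\delta)$.

Here (M1) combines conditions (G1) and (G2) of [KMT], and (M2) combines (G3) and (G4). The group $G(\mathcal F)$ consists of the finite subsets of $\kappa^+$ under symmetric difference. Its basic neighbourhoods of $\emptyset$ are the sets $\{a:a\cap F=\emptyset\}$ for $F\in\mathcal F$.

For $x<y<\kappa^+$, put $\rho\{x,y\}=\min\{\xi:x\in F_\xi(y)\}$. The matrix is *unbounded* if, for every $\xi<\lambda$ and every family $W$ of $\kappa^+$ pairwise disjoint finite subsets of $\kappa^+$, there are distinct $v,w\in W$ with $\rho\{x,y\}>\xi$ for all $x\in v$ and $y\in w$.

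**Theorem B** ([KMT, Theorem 4.2]). *For such a matrix $\mathcal F$, the group $G(\mathcal F)$ is $\lambda$-Fréchet if and only if $\mathcal F$ is unbounded.*

*Proof.* Suppose that $\emptyset\in\overline A$ but no $\lambda$-sequence in $A$ converges to $\emptyset$. For each $\delta<\kappa^+$ there is $\xi_\delta<\lambda$ such that
$$F_{\xi_\delta}(\delta)\text{ meets every }a\in A\text{ with }a\subseteq\delta.\tag{2}$$
Otherwise we could choose $b_\xi\in A$ with $b_\xi\subseteq\delta\setminus F_\xi(\delta)$ for all $\xi<\lambda$, and (M1) and (M2) would give $b_\xi\to\emptyset$. Choose $a_\delta\in A$ missing $F_{\xi_\delta}(\delta)$.

Pass to a set $S\subseteq\kappa^+$ of size $\kappa^+$ on which $\xi_\delta=\xi$ is constant and $a_\delta=\{f_i(\delta):i<k\}$, with each $f_i$ constant or injective. Let $r$ be the set of values of the constant $f_i$, and put
$$w_\delta=(a_\delta\setminus r)\cup\{\delta\}.$$
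Each ordinal lies in only finitely many $w_\delta$, so each bounded subset of $\kappa^+$ meets at most $\kappa$ of them. We may therefore thin $S$ recursively, keeping its size, so that $r\subseteq\min S$ and $\max w_\alpha<\min w_\beta$ for all $\alpha<\beta$ in $S$.

For such $\alpha<\beta$ we have $a_\alpha\subseteq\beta$, so (2) gives some $x\in a_\alpha\cap F_\xi(\beta)$. Since $r\subseteq a_\beta$ and $a_\beta$ misses $F_\xi(\beta)$, we have $x\notin r$. Thus $x\in w_\alpha$, $\beta\in w_\beta$ and $\rho\{x,\beta\}\le\xi$. So the family $\{w_\delta:\delta\in S\}$ shows that $\mathcal F$ is not unbounded.

Conversely, let $\xi$ and $W$ witness that $\mathcal F$ is not unbounded. Every bounded subset of $\kappa^+$ misses some member of $W$, so $\emptyset\in\overline W$. Given a $\lambda$-sequence in $W$, choose $w\in W$ lying entirely above all its terms. By the choice of $\xi$ and $W$, every term meets $\bigcup_{y\in w}F_\xi(y)$. The finite sets missing this finite union form a neighbourhood of $\emptyset$, so the sequence does not converge to $\emptyset$. ∎

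## 4. Higher trees

Let $\kappa$ be an infinite regular cardinal. Let $T$ be a *$\kappa^+$-tree*, that is, a tree of height $\kappa^+$ whose levels have size at most $\kappa$. Let $G(T)$ again be the group of finite subsets of $T$, now with basic neighbourhoods $U(X)$ for $|X|<\kappa$. The comparison in Section 1, together with the regularity of $\kappa$, shows that this is the group $G(\mathcal F_T)$ for the trees considered in [KMT].

**Theorem C.** *The group $G(T)$ is $\kappa$-Fréchet if and only if $T$ has no chain of size $\kappa^+$.*

The obstructions $X_\delta$ may now be infinite. We reduce them to finite sets by the device from the usual proof of Kurepa's theorem that narrow trees have cofinal branches. This uses one case of Fodor's lemma [J, Theorem 8.7]: if $\gamma_\delta<\delta$ for every $\delta<\kappa^+$ of cofinality $\kappa$, then $\gamma_\delta$ is constant on a set of size $\kappa^+$.

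*Proof.* Read "countable" as "of size at most $\kappa$", "uncountable" as "of size $\kappa^+$", and $\omega_1$ as $\kappa^+$. Lemmas 1 and 2 then hold with the same proofs, the sets in Lemma 2 still being finite. The last paragraph of Section 2, with $|X|<\kappa$, shows that a chain of size $\kappa^+$ prevents $G(T)$ from being $\kappa$-Fréchet.

Now suppose that $T$ has no such chain, that $\emptyset\in\overline A$, and that no $\kappa$-sequence in $A$ converges to $\emptyset$. Repeat the proof of (1) with an enumeration of $T_{\le\delta}$ of length $\kappa$. Since $\kappa$ is regular, a $\kappa$-sequence that eventually misses each $\{x\}^\downarrow$ converges to $\emptyset$. We thus obtain sets $X_\delta\subseteq T_{\le\delta}$ of size less than $\kappa$ satisfying (1). Deleting redundant nodes, we may assume that distinct nodes of $X_\delta$ have distinct sets of predecessors. Choose $a_\delta\in A$ missing $X_\delta^\downarrow$.

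Let $\delta$ have cofinality $\kappa$. Choose $\gamma_\delta<\delta$ greater than the heights of all nodes in $X_\delta\cap T_{<\delta}$, and so large that distinct nodes of $X_\delta\cap T_\delta$ have distinct predecessors on level $\gamma_\delta$. This is possible because there are fewer than $\kappa$ requirements, each met by all sufficiently large ordinals below $\delta$. Each node on level $\gamma_\delta$ then lies below at most one member of $X_\delta$.

By Fodor's lemma, $\gamma_\delta=\gamma$ is constant on a set $S$ of size $\kappa^+$. Since $T_{\le\gamma}$ has at most $\kappa$ finite subsets, we may shrink $S$ so that the finite sets
$$r=a_\delta\cap T_{<\gamma},\qquad E=\{u\in T_\gamma:u\preceq s\text{ for some }s\in a_\delta\}$$
do not depend on $\delta\in S$. For $\delta\in S$, the set
$$Y_\delta=\{x\in X_\delta:u\prec x\text{ for some }u\in E\}$$
has at most $|E|$ elements. Lemma 2, applied to the pairs $(a_\delta,Y_\delta)$, yields $\alpha,\beta\in S$ with $a_\alpha\subseteq T_{<\beta}$ and $a_\alpha\cap Y_\beta^\downarrow=\emptyset$.

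By (1), there are $s\in a_\alpha$ and $x\in X_\beta$ with $s\prec x$. Since $r\subseteq a_\beta$ and $a_\beta$ misses $X_\beta^\downarrow$, we have $s\notin r$. So $u\preceq s\prec x$ for some $u\in E$, and hence $x\in Y_\beta$. Thus $s\in a_\alpha\cap Y_\beta^\downarrow$, a contradiction. ∎

## References

[AS] N. Andrews and P. Szeptycki, *Proximal and semi-proximal topological groups*, arXiv:2611.35230 (2026).

[BMR] J. Baumgartner, J. Malitz and W. Reinhardt, *Embedding trees in the rationals*, Proc. Nat. Acad. Sci. U.S.A. 67 (1970), 1748–1753.

[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[KMT] B. Kuzeljević, S. Milošević and S. Todorčević, *Topological groups from matrices of sets*, Rev. R. Acad. Cienc. Exactas Fís. Nat. Ser. A Mat. 120 (2026), article 60, doi:10.1007/s13398-026-01854-0; arXiv:2506.17716.
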